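\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amssymb}

\title{Eigenvalues of random commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\Pp}{{\mathbb{P}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\Com}{{\mathcal{C}}}
\newcommand{\Loc}{{\mathcal{L}}}
\newcommand{\Orb}{{\mathcal{O}}}
\newcommand{\dd}{\,{\mathrm{d}}}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\begin{abstract}
We study McCarthy's Gaussian ensemble of commuting $d$--tuples of complex
$n\times n$ matrices. For every $d\geq 3$ we find its limit eigenvalue
distribution: although the matrices have norm of order $\sqrt{n}$, their
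eigenvalue distribution on this scale converges almost surely to the point
mass at the origin. For $d=2$ and every $n$ we show that the joint density of
the eigenvalues is proportional to the Gaussian volume of the corresponding
conjugacy class. It follows that the eigenvalues of a commuting pair do not
repel each other, and that shrinking all of them by a fixed factor costs only
$e^{-O(n)}$ in probability. The limit distribution for $d=2$ remains open.
\end{abstract}

\maketitle

\section{Introduction}
Random commuting matrices were defined by McCarthy \cite{McCarthy} in the
following way: one equips the variety of commuting $d$--tuples of $n\times n$
matrices with its Hausdorff measure and multiplies this measure by a Gaussian
weight. For $d=1$ this gives the Ginibre ensemble \cite{Ginibre}. A commuting
tuple has $n$ joint eigenvalues in $\C^d$, and the basic problem is to
describe their distribution, both for fixed $n$ and for $n\to\infty$.

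For commuting Hermitian matrices the answer is known. The eigenvalues form a
logarithmic gas and converge to its equilibrium measure, which for four or
more matrices is the uniform measure on a sphere
\cite{McCarthy,FilevOConnor}. Without the Hermitian assumption the problem is
harder. The commuting upper triangular tuples do not form a linear space, so
the usual integration over the offdiagonal entries is not a Gaussian
integral. McCarthy obtained an integral formula for the density in the cases
when the variety is irreducible, and evaluated it for $n=2$. For $d\geq 3$ and
large $n$ the variety is reducible \cite{Gerstenhaber,Guralnick}, and the
classification of its components in \cite{JelisiejewSivic} stops at $n=7$. We
are not aware of an earlier limit theorem for any $d\geq 2$.

In this article we separate the volume of the variety into a part which comes
from the eigenvalues and a part which comes from conjugation. For $d\geq 3$
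this settles the problem of the limit (Theorem \ref{theo:limit}): after
division by $\sqrt n$, which is the order of the norm of the matrices, the
eigenvalue distribution converges almost surely to $\delta_0$. The proof needs
no description of the components. A dimension count forces the multiplicities
of the eigenvalues to decrease geometrically, a comparison with independent
Gaussian matrices forces the holomorphic moments to vanish, and only one
measure has both properties.

For $d=2$ the variety carries a holomorphic symplectic form transversal to the
conjugacy classes, and we use it to show that the Jacobian of the eigenvalue
map is identically equal to one. This gives, for every $n$, a formula for the
joint density together with two--sided Gaussian bounds and monotonicity along
rays (Theorem \ref{theo:density}). As an application we show that the absence
of repulsion, which is visible in McCarthy's formula for $n=2$, holds for all
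$n$ and for collisions of any number of eigenvalues.

We do not determine the limit distribution for $d=2$. McCarthy asks for it
explicitly, and asks whether it is the uniform measure on a sphere in $\C^2$;
both questions remain open. What we prove in this direction is that no measure
other than $\delta_0$ can be approached with superexponentially small
probability of deviation (Corollary \ref{cor:collapse}). Hence a sphere, if it
is the answer, cannot be found by the large deviation argument which works in
the Hermitian case.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Gaussian volume of an algebraic set}
Let $W\subseteq\C^D$ be an algebraic set all of whose irreducible components
have dimension $m\geq 1$. We denote by $\vol_W$ the $2m$--dimensional
Hausdorff measure on $W$. It is the Riemannian volume on the smooth part of
$W$, and algebraic subsets of smaller dimension have measure zero.

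We use the following classical facts, which go back to Lelong (see
\cite{Chirka} or \cite[Chapter III]{Demailly}). Integration over $W$ defines a
closed current. The ratio
$$\Theta_W(r)=\frac{m!}{\pi^m r^{2m}}\,\vol_W\{z\in W: |z|<r\}$$
is a nondecreasing function of $r$; it tends to $\deg W$ as $r\to\infty$, and
if $0\in W$ then its limit as $r\to 0$ is at least $1$.

Put $k_t(z)=(\pi t)^{-m}e^{-|z|^2/t}$. The \emph{Gaussian volume} of $W$ is
\begin{equation}
\label{eq:gamma}
\gamma(W)=\int_W k_1\dd\vol_W
=\int_0^\infty \Theta_W(\sqrt s)\,\frac{s^m e^{-s}}{m!}\dd s.
\end{equation}
If $W$ is a cone then $\Theta_W$ is constant, hence $\gamma(W)=\deg W$.

For a smooth function $u$ on $\C^D$ and a smooth point $z\in W$ let
$\Delta_W u(z)$ be the trace of the Levi form
$(\partial^2u/\partial z_j\partial\bar z_k)$ restricted to the tangent space
$T_zW$, and let $z^\perp$ be the component of $z$ orthogonal to $T_zW$. The
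next lemma is the stationary case of Huisken's monotonicity formula
\cite{Huisken}.

\begin{lemma}
\label{lem:heat}
If $u$ is smooth and its derivatives of order at most two are
$O(e^{C|z|})$, then
$$\frac{\mathrm d}{\mathrm dt}\int_W u\,k_t\dd\vol_W=
\int_W\Big(\Delta_Wu+\frac{|z^\perp|^2}{t^2}\,u\Big)k_t\dd\vol_W.$$
\end{lemma}
\begin{proof}
A direct computation gives
$\partial_tk_t=\Delta_Wk_t+t^{-2}|z^\perp|^2k_t$. The measure
$\Delta_Wu\dd\vol_W$ is a constant multiple of the form
$dd^cu\wedge\omega^{m-1}$, where $\omega$ is the standard K\"ahler form. Since
the current of integration is closed, Green's identity
$\int u\,\Delta_Wv=\int v\,\Delta_Wu$ holds for every smooth compactly
supported $v$. The volume of $W$ grows polynomially, so by a cutoff the
identity holds also for $v=k_t$.
\end{proof}

\begin{lemma}
\label{lem:volume}
Let $\delta$ be the distance from the origin to $W$. Then
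$$e^{-\delta^2}\leq\gamma(W)\leq
\deg W\cdot\min\big(1,\ 2^{m+1}e^{-\delta^2/2}\big).$$
The function $t\mapsto\gamma(tW)$ is nonincreasing for $t>0$ and tends to
$\deg W$ as $t\to0$.
\end{lemma}
\begin{proof}
We have $\Theta_W\leq\deg W$, $\Theta_W(r)=0$ for $r\leq\delta$, and
$\Theta_{tW}(r)=\Theta_W(r/t)$. Together with \eqref{eq:gamma} and the
inequality $e^{-s}\leq e^{-\delta^2/2}e^{-s/2}$ for $s\geq\delta^2$, this gives
everything except the lower bound.

Choose $a\in W$ with $|a|=\delta$. The function
$u(z)=e^{-2\Re\langle z,a\rangle}$ is positive and plurisubharmonic. By Lemma
\ref{lem:heat} the integral $I(t)=\int_{W-a}u\,k_t\dd\vol_{W-a}$ is
nondecreasing in $t$. Its limit as $t\to0$ is
$u(0)\,\Theta_{W-a}(0+)\geq1$. Hence $\gamma(W)=e^{-|a|^2}I(1)\geq
e^{-\delta^2}$.
\end{proof}

\subsection{Random commuting tuples}
Let $\M_n$ be the space of complex $n\times n$ matrices with the scalar product
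$\langle A,B\rangle=\Tr AB^*$. We write $|\cdot|$ for the Euclidean norm of a
matrix or of a tuple of matrices, and $\|\cdot\|$ for the operator norm. Let
$$\Com_n^d=\{Z=(X_1,\dots,X_d)\in\M_n^d:\ X_aX_b=X_bX_a\text{ for all }a,b\}$$
and let $N=\dim\Com_n^d$ be the largest dimension of its irreducible
components.

Following \cite{McCarthy}, a \emph{random commuting $d$--tuple} is a random
element of $\Com_n^d$ whose distribution is proportional to $e^{-|Z|^2}$ times
the $2N$--dimensional Hausdorff measure. Another constant in the exponent
would only rescale the matrices. This distribution is carried by the union of
the components of dimension $N$, which is a cone. (For $d\geq3$ one could
instead restrict to the closure of the set of diagonalizable tuples, as
suggested in \cite{McCarthy}. That is a different ensemble and we do not treat
it.)

A commuting tuple can be brought to upper triangular form by a unitary
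conjugation. The diagonal entries $\lambda_1,\dots,\lambda_n\in\C^d$ are its
\emph{eigenvalues}. They satisfy Schur's inequality
\begin{equation}
\label{eq:schur}
\sum_i|\lambda_i|^2\leq|Z|^2,
\end{equation}
and they are determined up to order by the identities
\begin{equation}
\label{eq:traces}
\Tr p(Z)=\sum_ip(\lambda_i)\qquad\text{for all }p\in\C[z_1,\dots,z_d].
\end{equation}
The \emph{empirical eigenvalue distribution} of a random commuting tuple is the
random measure
$$\mu_n=\frac1n\sum_{i=1}^n\delta_{\lambda_i/\sqrt n}.$$

By homogeneity $|Z|^2$ has the Gamma distribution with parameter $N\geq n^2$.
Hence $\max_a\|X_a\|\geq(1-o(1))\sqrt{n/d}$ with probability tending to one.
An upper bound of the same order is proved below.

\subsection{Comparison with Gaussian matrices}
We call a random vector or matrix \emph{standard Gaussian} if its entries are
independent with density $\pi^{-1}e^{-|z|^2}$. The next lemma is proved by the
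usual Gaussian interpolation; for a related comparison on complex varieties
see \cite{Klartag}.

\begin{lemma}
\label{lem:comparison}
Let $W\subseteq\C^D$ be an algebraic cone of pure dimension $m\geq 1$, let $Z$
have the distribution $k_1\dd\vol_W/\deg W$, and let $G\in\C^D$ be standard
Gaussian. Then $\E u(Z)\leq\E u(G)$ for every plurisubharmonic polynomial $u$
in $z$ and $\bar z$.
\end{lemma}
\begin{proof}
The polynomials $u_s(z)=\E u(z+\sqrt s\,G)$ are plurisubharmonic and satisfy
$\partial_su_s=\Delta_{\C^D}u_s\geq\Delta_Wu_s$. On a cone we have $z^\perp=0$.
Therefore Lemma \ref{lem:heat} shows that
$$h(t)=\frac{1}{\deg W}\int_Wu_{1-t}\,k_t\dd\vol_W$$
is nonincreasing on $(0,1]$. We have $h(0+)=u_1(0)=\E u(G)$ and
$h(1)=\E u(Z)$.
\end{proof}

\begin{proposition}
\label{prop:moments}
Let $(X_1,\dots,X_d)$ be a random commuting tuple of size $n$.
\begin{enumerate}
\item[(a)] There is an absolute constant $K$ such that
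$$\Pp\big(\|X_a\|>K\sqrt n\big)\leq n4^{-n}\qquad\text{for every }a.$$
\item[(b)] For every $p\in\C[z_1,\dots,z_d]$ with $p(0)=0$ we have
$$\E\Big|\int p\dd\mu_n\Big|^2=O(n^{-2}).$$
\item[(c)] Every subsequential limit in distribution of $(\mu_n)$ is almost
surely supported in the closed unit ball of $\C^d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $c\in\C^d$ be a unit vector, and put $X=\sum_ac_aX_a$ and
$\ell(z)=\sum_ac_az_a$. The same linear combination of independent standard
Gaussian matrices is a standard Gaussian matrix $G\in\M_n$. By Lemma
\ref{lem:comparison} we have $\E u(X)\leq\E u(G)$ for every plurisubharmonic
polynomial $u$ on $\M_n$.

(a) The polynomial $\Tr(X^*X)^n$ is convex. The standard bound for the norm of
a Gaussian matrix gives $\E\|G\|^{2n}\leq(K\sqrt n/2)^{2n}$ with an absolute
constant $K$. Hence $\E\|X\|^{2n}\leq n(K\sqrt n/2)^{2n}$, and we apply
Markov's inequality.

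(b) The powers of linear forms span the polynomials, so we may take $p=\ell^k$
with $k\geq1$. Then $\int p\dd\mu_n=n^{-1-k/2}\Tr X^k$. The trace $\Tr G^k$ is
a sum of $n^k$ monomials in the entries of $G$. Each monomial occurs at most
$k!$ times and has second moment at most $k!$, and distinct monomials are
orthogonal. Hence
$$\E|\Tr X^k|^2\leq\E|\Tr G^k|^2\leq(k!)^2n^k.$$

(c) By Schur's inequality for $X^k$,
$$\E\int|\ell|^{2k}\dd\mu_n\leq n^{-k-1}\,\E|X^k|^2\leq n^{-k-1}\,\E|G^k|^2.$$
By Wick's formula the right--hand side tends to $1$ as $n\to\infty$. Thus a
limit $\mu$ satisfies $\E\int|\ell|^{2k}\dd\mu\leq1$ for all $k$, so almost
surely $|\ell|\leq1$ on its support. It remains to let $c$ run over a
countable dense subset of the unit sphere.
\end{proof}

\section{The first main result: the limit for three or more matrices}
\label{sec:limit}

In this section $d\geq3$ is fixed and $\theta=1-\frac{1}{25(d-1)}$.

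\begin{theorem}
\label{theo:limit}
Let $d\geq3$. A random commuting $d$--tuple of size $n$ has almost surely at
most $1+\log n/\log(1/\theta)$ distinct eigenvalues. If such tuples are
defined for all $n$ on a common probability space, then almost surely $\mu_n$
converges weakly to $\delta_0$.
\end{theorem}

The proof is given at the end of the section.

\subsection{Dimension of the variety}
Put $e(n)=\dim\Com_n^d-n^2$. The first lemma is a standard count for direct
sums, cf.\ \cite{JelisiejewSivic}.

\begin{lemma}
\label{lem:sums}
Let $n=n_1+\dots+n_k$, and let $A_j\subseteq\Com_{n_j}^d$ be nonempty algebraic
sets which are invariant under conjugation and under addition of scalar
tuples. Consider the tuples similar to $Z_1\oplus\dots\oplus Z_k$, where the
$Z_j\in A_j$ have pairwise disjoint sets of eigenvalues. They form a
constructible set of dimension
$$n^2+\sum_j\big(\dim A_j-n_j^2\big).$$
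\end{lemma}
\begin{proof}
Disjointness of the spectra defines a Zariski open set
$U\subseteq\prod_jA_j$. Every irreducible component of $A_j$ is invariant under
the connected group of scalar translations, so $U$ meets every component of
the product. Thus $\GL_n\times U$ has dimension $n^2+\sum_j\dim A_j$.

Our set is the image of $\GL_n\times U$ under the map
$$(g,Z_1,\dots,Z_k)\mapsto g(Z_1\oplus\dots\oplus Z_k)g^{-1}.$$
A point of the fiber over $Z$ consists of one of finitely many admissible
divisions of the spectrum of $Z$ into $k$ groups and, for each group, an
arbitrary basis of the sum of the corresponding generalized eigenspaces. Hence
every nonempty fiber has dimension $\sum_jn_j^2$.
\end{proof}

The next lemma is the only place where we use that $d\geq3$. The construction
is the version for modules of Iarrobino's families of ideals
\cite{Iarrobino}; counts of this kind also prove the reducibility of the
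variety \cite{Guralnick}.

\begin{lemma}
\label{lem:excess}
For every $n\geq1$ we have $e(n)\geq n^2/25$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:sums} shows that $e$ is superadditive. Since $e(1)=d-1$, the
function $e$ is increasing and $e(n)\geq2n$. This proves the claim for
$n\leq50$.

Next we show that $e(6r)\geq2r^2$. We may assume that $d=3$, since the
remaining matrices can be taken to be zero. Let $\mathfrak m$ be the ideal
$(z_1,z_2,z_3)$ and let $F=(\C[z_1,z_2,z_3]/\mathfrak m^3)^r$. This module has
dimension $10r$, and its part $F_2$ of degree two has dimension $6r$. Every
linear subspace of $F_2$ is a submodule.

Put $n=6r$ and consider the linear surjections $\phi:F\to\C^n$ with
$\ker\phi\subseteq F_2$. The kernel has dimension $4r$, so these maps form a
variety of dimension $n^2+4r\cdot2r$. Each $\phi$ defines a triple
$Z\in\Com_n^3$, given by multiplication by the variables, and vectors
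$v_1,\dots,v_r\in\C^n$, the images of the generators. These data depend
algebraically on $\phi$ and determine it, because
$\phi(p_1,\dots,p_r)=\sum_jp_j(Z)v_j$. Hence
$$\dim\Com_n^3+rn\geq n^2+8r^2,$$
that is, $e(6r)\geq2r^2$.

For $n>50$ it follows that
$e(n)\geq2\lfloor n/6\rfloor^2\geq2(3n/20)^2\geq n^2/25$.
\end{proof}

\subsection{Multiplicities of the eigenvalues}

\begin{proposition}
\label{prop:multiplicities}
Let $n_1\geq\dots\geq n_k$ be the multiplicities of the distinct eigenvalues of
a random commuting $d$--tuple. Then almost surely
$$\sum_{i>j}n_i\leq\theta^jn\qquad\text{for all }j\geq0.$$
\end{proposition}
\begin{proof}
Let $\Loc_m\subseteq\Com_m^d$ be the algebraic set of tuples with a single
eigenvalue, and put $l(m)=\dim\Loc_m-m^2$. Clearly $l(m)\leq(d-1)m^2$. By Lemma
\ref{lem:sums} the tuples with multiplicities $n_1,\dots,n_k$ form a set of
dimension $n^2+\sum_il(n_i)$. Such a set has probability zero unless its
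dimension is $\dim\Com_n^d$. Hence almost surely
\begin{equation}
\label{eq:optimal}
\sum_il(n_i)=e(n).
\end{equation}

Put $m_j=n_j+\dots+n_k$. Lemma \ref{lem:sums}, applied to the sets
$\Loc_{n_1},\dots,\Loc_{n_{j-1}}$ and $\Com^d_{m_j}$, gives
$e(n)\geq\sum_{i<j}l(n_i)+e(m_j)$. Combining this with \eqref{eq:optimal} and
Lemma \ref{lem:excess} we obtain
$$\frac{m_j^2}{25}\leq e(m_j)\leq\sum_{i\geq j}l(n_i)
\leq(d-1)\sum_{i\geq j}n_i^2\leq(d-1)\,n_jm_j.$$
Therefore $m_{j+1}=m_j-n_j\leq\theta m_j$ for $1\leq j\leq k$.
\end{proof}

\subsection{Atomic measures with vanishing moments}
A purely atomic measure can annihilate all holomorphic polynomials, but not if
its masses decrease geometrically. This is a theorem of Beurling
\cite{Beurling}; the optimal rate of decrease was found by Sibilev
\cite{Sibilev}. We include a short proof of the case we need.

\begin{lemma}
\label{lem:beurling}
Let $(\zeta_j)$ be a bounded sequence in $\C$ and let $a_j\in\C$ satisfy
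$\sum_{j>k}|a_j|=O(\theta^k)$. If $\sum_ja_j\zeta_j^p=0$ for every integer
$p\geq0$, then the measure $\sigma=\sum_ja_j\delta_{\zeta_j}$ is zero.
\end{lemma}
\begin{proof}
The rational functions $R_k(z)=\sum_{j\leq k}a_j/(z-\zeta_j)$ converge in
$L^1_{\mathrm{loc}}$ to a function $f$ with
$\partial f/\partial\bar z=\pi\sigma$. By assumption $f(z)=0$ for
$|z|>\sup_j|\zeta_j|$. Let $D$ be an open disc centered at the origin of radius
larger than $\sup_j|\zeta_j|$. If $\sigma\neq0$, then $E=\{z\in D:f(z)=0\}$ and
$D\setminus E$ both have positive area, and $R_k\not\equiv0$ for large $k$.

Fix $\theta<\tau<1$. Since $\int_D|f-R_k|=O(\theta^k)$, the series
$\sum_k\tau^{-k}|f-R_k|$ converges almost everywhere in $D$. Put
$u_k=\frac1k\log|R_k|$. Then $u_k\to0$ almost everywhere on $D\setminus E$, and
$\limsup_ku_k\leq\log\tau$ almost everywhere on $E$. Hence the truncations
$$v_k=\max\big(\log\tau,\ \min(u_k,0)\big)$$
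converge boundedly and almost everywhere to $(\log\tau)\mathbf 1_E$.

The function $R_k$ has at most $2k$ zeros and poles $b$ in $\C$, counted with
multiplicity, and
$$|\nabla v_k(z)|\leq|\nabla u_k(z)|\leq\frac1k\sum_b\frac1{|z-b|}.$$
The norm of $|z-b|^{-1}$ in $L^{3/2}(D)$ is bounded uniformly in $b\in\C$. Thus
$(v_k)$ is bounded in the reflexive Sobolev space $W^{1,3/2}(D)$, and so
$\mathbf 1_E$ belongs to this space. The gradient of a Sobolev function
vanishes almost everywhere on each level set. Hence $\mathbf 1_E$ is constant
almost everywhere on $D$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:limit}]
If there are $k$ distinct eigenvalues, then Proposition
\ref{prop:multiplicities} gives $1\leq n_k\leq\theta^{k-1}n$. This is the first
claim.

By Propositions \ref{prop:moments} and \ref{prop:multiplicities} and the
Borel--Cantelli lemma, the following statements hold almost surely. The
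measures $\mu_n$ are eventually supported in a fixed ball. The integrals
$\int p\dd\mu_n$ tend to zero for every nonconstant holomorphic monomial $p$.
For all $n$ and $j$ the mass of $\mu_n$ outside its $j$ heaviest atoms is at
most $\theta^j$. We fix such an outcome.

List the atoms of $\mu_n$ in the order of decreasing mass, and complete the
list with atoms of mass zero at the origin. Every subsequence has a further
subsequence along which the mass and the position of the $j$th atom converge
for each $j$. Since the bound on the tails is uniform, along this subsequence
$\mu_n$ converges weakly to a probability measure
$\mu=\sum_ja_j\delta_{z_j}$ with $(z_j)$ bounded and
$\sum_{j>k}a_j\leq\theta^k$.

Let $\nu$ be the image of $\mu$ under a coordinate projection $\C^d\to\C$. Then
$\nu-\delta_0$ annihilates all holomorphic polynomials, so $\nu=\delta_0$ by
Lemma \ref{lem:beurling}. This holds for each coordinate, hence $\mu=\delta_0$.
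\end{proof}

\section{The second main result: the joint density for pairs}
\label{sec:density}

From now on $d=2$ and $n\geq2$. By the theorem of Motzkin and Taussky
\cite{MotzkinTaussky} the variety $V=\Com_n^2$ is irreducible, and the pairs
with $n$ distinct eigenvalues form a dense Zariski open subset $V^\circ$. In
particular $V^\circ$ has probability one.

Let $\Lambda\subset(\C^2)^n$ be the set of sequences
$\lambda=(\lambda_1,\dots,\lambda_n)$ of distinct points $\lambda_i=(x_i,y_i)$.
For $\lambda\in\Lambda$ let $\Orb_\lambda$ be the set of commuting pairs with
these eigenvalues. It is an algebraic set by \eqref{eq:traces}. It is also the
conjugacy class of the diagonal pair with entries $\lambda_i$, hence it is
smooth and irreducible of dimension $n^2-n$.

\begin{theorem}
\label{theo:density}
The eigenvalues of a random commuting pair, listed in a uniformly random
order, have the density
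\begin{equation}
\label{eq:density}
\rho_n(\lambda)=\frac{\gamma(\Orb_\lambda)}{\pi^{2n}\,n!\,\deg V}
\end{equation}
with respect to the Lebesgue measure on $(\C^2)^n$. For every
$\lambda\in\Lambda$ we have
\begin{equation}
\label{eq:bounds}
\frac{e^{-|\lambda|^2}}{n!\,\deg V}\ \leq\ \pi^{2n}\rho_n(\lambda)\ \leq\
\min\big(1,\ 2^{n^2}e^{-|\lambda|^2/2}\big),
\end{equation}
and the function $t\mapsto\rho_n(t\lambda)$ is nonincreasing for $t>0$.
\end{theorem}

The proof is given after two lemmas. Let $\tilde V$ be the set of all
$(Z,\lambda)$ with $\lambda\in\Lambda$ and $Z\in\Orb_\lambda$. Near a point of
$V^\circ$ some linear combination of the two matrices has simple spectrum. Its
spectral projections $P_1,\dots,P_n$ depend holomorphically on $Z$, and
\begin{equation}
\label{eq:spectral}
Z=(X,Y)=\Big(\sum_ix_iP_i,\ \sum_iy_iP_i\Big).
\end{equation}
It follows that $V^\circ$ is a complex manifold of dimension $n^2+n$, that
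$\tilde V\to V^\circ$ is a covering with $n!$ sheets, and that
$\lambda:\tilde V\to\Lambda$ is a holomorphic submersion with fibers
$\Orb_\lambda$. We equip $\tilde V$ with the Riemannian metric pulled back
from $V^\circ$.

\subsection{Jacobian of the eigenvalue map}
The linear algebra in the next proof is that of symplectic and hyperk\"ahler
reduction \cite{MarsdenWeinstein,HKLR}. The point is that it applies to every
commuting pair in $V^\circ$, however far the matrices are from being normal.

\begin{lemma}
\label{lem:jacobian}
Let $(Z,\lambda)\in\tilde V$ and let $H$ be the orthogonal complement of
$T_Z\Orb_\lambda$ in $T_ZV$. The determinant of
$\mathrm d\lambda:H\to\C^{2n}$, computed in orthonormal bases, has modulus one.
\end{lemma}
\begin{proof}
On $\M_n^2$ consider the bilinear form and the antilinear isometry
$$\Omega\big((A,B),(A',B')\big)=\Tr(AB'-BA'),\qquad J(A,B)=(B^*,-A^*).$$
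They satisfy $J^2=-1$ and $\Omega(v,v')=\langle v,Jv'\rangle$.

Write $T=T_ZV$ and $S=T_Z\Orb_\lambda=\{([C,X],[C,Y]):C\in\M_n\}$. Every
$(A,B)\in T$ satisfies $[X,B]+[A,Y]=0$, hence
\begin{equation}
\label{eq:isotropic}
\Omega\big(([C,X],[C,Y]),(A,B)\big)=\Tr C\big([X,B]+[A,Y]\big)=0.
\end{equation}
Thus $JS\subseteq T^\perp$. Both spaces have dimension $n^2-n$, so they are
equal. It follows that $H=(S\oplus JS)^\perp$ is invariant under $J$.
Therefore the matrix of $\Omega|_H$ in an orthonormal basis is unitary.

By \eqref{eq:spectral} the space $T$ is the direct sum of $S$ and the space of
vectors $(\sum_ia_iP_i,\sum_ib_iP_i)$. The map $\mathrm d\lambda$ vanishes on
$S$ and sends such a vector to $((a_i,b_i))_{i\leq n}$. From
\eqref{eq:isotropic} and $\Tr P_iP_j=\delta_{ij}$ we see that $\Omega|_T$ is the
pull--back under $\mathrm d\lambda$ of the standard form
$\sum_i\mathrm dx_i\wedge\mathrm dy_i$, whose matrix $\Omega_0$ is also unitary.

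If $R$ is the matrix of $\mathrm d\lambda|_H$ in an orthonormal basis of $H$,
then the matrix of $\Omega|_H$ equals $R^{\mathsf T}\Omega_0R$. Taking
determinants gives $|\det R|^2=1$.
\end{proof}

\subsection{Degree of a conjugacy class}

\begin{lemma}
\label{lem:degree}
For every $\lambda\in\Lambda$ we have $\deg\Orb_\lambda\leq n!\,\deg V$.
\end{lemma}
\begin{proof}
Let $\hat V$ be the closure of $\tilde V$ in $\M_n^2\times\C^{2n}$. It is an
irreducible algebraic cone, and its points satisfy \eqref{eq:schur} and
\eqref{eq:traces}. By \eqref{eq:schur} it meets the kernel of the projection
onto $\M_n^2$ only at the origin. By \eqref{eq:traces} each point of $V^\circ$
has exactly $n!$ preimages in $\hat V$.

Thus the projectivization of $V$ is the image of the projectivization of
$\hat V$ under a linear projection which has degree $n!$ and whose center is
disjoint from the latter. Hence $\deg\hat V=n!\,\deg V$. By \eqref{eq:traces}
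the set $\Orb_\lambda\times\{\lambda\}$ is the intersection of $\hat V$ with an
affine subspace. B\'ezout's inequality \cite[Example 12.3.1]{Fulton} says that
the degrees of the components of such an intersection add up to at most
$\deg\hat V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:density}]
Since $V$ is a cone, $\gamma(V)=\deg V$. Hence a random commuting pair,
together with a random ordering of its eigenvalues, has the density
$$\frac{e^{-|Z|^2}}{\pi^{n^2+n}\,n!\,\deg V}$$
with respect to the Riemannian volume of $\tilde V$. By Lemma
\ref{lem:jacobian} the real normal Jacobian of the submersion
$\lambda:\tilde V\to\Lambda$ equals one. The coarea formula gives
$$\rho_n(\lambda)=\frac{1}{\pi^{n^2+n}\,n!\,\deg V}
\int_{\Orb_\lambda}e^{-|Z|^2}\dd\vol_{\Orb_\lambda},$$
which is \eqref{eq:density}.

By \eqref{eq:schur} the distance from the origin to $\Orb_\lambda$ equals
$|\lambda|$, and it is attained at the diagonal pair. Moreover
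$\Orb_{t\lambda}=t\Orb_\lambda$. The remaining claims now follow from Lemma
\ref{lem:volume} with $m=n^2-n$ and Lemma \ref{lem:degree}.
\end{proof}

\section{Application: absence of repulsion}

\subsection{Collisions of eigenvalues}

\begin{corollary}
\label{cor:collisions}
Let $2\leq k\leq n$. There are constants $0<c_n<C_n$ such that for every
$0<\epsilon\leq1$ the eigenvalues of a random commuting pair satisfy
$$c_n\,\epsilon^{4(k-1)}\leq
\Pp\big(\text{some ball of radius $\epsilon$ contains $k$ eigenvalues}\big)
\leq C_n\,\epsilon^{4(k-1)}.$$
\end{corollary}
\begin{proof}
By \eqref{eq:bounds} the density $\rho_n$ lies between constant multiples of
two densities, each of which describes $n$ independent Gaussian points of
$\C^2$. For independent Gaussian points in a space of real dimension four the
probability in question is of order $\epsilon^{4(k-1)}$.
\end{proof}

\subsection{Shrinking the spectrum}

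\begin{corollary}
\label{cor:collapse}
The eigenvalues of a random commuting pair have the following properties.
\begin{enumerate}
\item[(a)] For every Borel set $B\subseteq(\C^2)^n$ and $0<t\leq1$,
$$\Pp(\lambda\in tB)\geq t^{4n}\,\Pp(\lambda\in B).$$
\item[(b)] There is an absolute constant $L$ such that for
$0<\epsilon\leq L$ and all $n$,
$$\Pp\Big(\max_i|\lambda_i|\leq\epsilon\sqrt n\Big)\geq
\frac12\Big(\frac\epsilon L\Big)^{4n}.$$
\item[(c)] Let $\mu$ be a probability measure on $\C^2$ such that
$$\liminf_{n\to\infty}\frac1n\log\Pp(\mu_n\notin U)=-\infty$$
for every weak neighborhood $U$ of $\mu$. Then $\mu=\delta_0$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) By the monotonicity in Theorem \ref{theo:density},
$$\int_{tB}\rho_n(\lambda)\dd\lambda=t^{4n}\int_B\rho_n(t\lambda)\dd\lambda
\geq t^{4n}\int_B\rho_n(\lambda)\dd\lambda.$$

(b) Put $L=\sqrt2K$. By Proposition \ref{prop:moments}(a) the event
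$\max_i|\lambda_i|\leq L\sqrt n$ has probability at least
$1-2n4^{-n}\geq\frac12$. We apply (a) with $t=\epsilon/L$.

(c) If $\mu\neq\delta_0$, then for small $\epsilon$ the probability measures
supported in the closed ball of radius $\epsilon$ around the origin form a
closed set which does not contain $\mu$. Taking its complement as $U$ we
contradict (b).
\end{proof}

\subsection{Comparison with logarithmic gases}
For a single Gaussian matrix \cite{Ginibre}, and for commuting Hermitian
tuples \cite{McCarthy}, the density of the eigenvalues is proportional to
\begin{equation}
\label{eq:loggas}
e^{-|\lambda|^2}\prod_{i<j}|\lambda_i-\lambda_j|^2.
\end{equation}
McCarthy's question about the sphere comes from comparing a commuting pair with
four commuting Hermitian matrices, whose eigenvalues also lie in a space of
real dimension four. For the Hermitian quadruple the probability in Corollary
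\ref{cor:collisions} is of order $\epsilon^{4(k-1)+k(k-1)}$, and a fixed
deviation of $\mu_n$ from its limit has probability at most $e^{-cn^2}$.
Corollaries \ref{cor:collisions} and \ref{cor:collapse} show that a commuting
pair has a different collision exponent, and that it cannot converge to a
sphere at this speed.

For $n=2$ McCarthy's computation gives, after normalization,
$$\rho_2(\lambda)=\frac{2+|\lambda_1-\lambda_2|^2}{6\pi^4}\,e^{-|\lambda|^2}.$$
This agrees with Theorem \ref{theo:density}. In this case $\deg V=3$ and
$\Orb_\lambda$ is a quadric, so \eqref{eq:density} and Lemma \ref{lem:volume}
give $\rho_2(t\lambda)\to2/(6\pi^4)$ as $t\to0$. The summand $2$, which is
absent from \eqref{eq:loggas}, is the degree of the conjugacy class.

By Proposition \ref{prop:moments} every limit of $\mu_n$ for $d=2$ is supported
in the closed unit ball and has vanishing holomorphic moments of positive
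degree. Both $\delta_0$ and the uniform measures on centered spheres of radius
at most one have these properties, and our results do not decide between them
or exclude other limits.

\begin{thebibliography}{HKLR87}

\bibitem[Beu34]{Beurling}
A.~Beurling.
Sur les fonctions limites quasi analytiques des fractions rationnelles.
In \emph{Eighth Scandinavian Mathematical Congress}, Stockholm, 1934.

\bibitem[Chi89]{Chirka}
E.~M. Chirka.
\emph{Complex analytic sets}.
Kluwer, Dordrecht, 1989.

\bibitem[Dem12]{Demailly}
J.-P. Demailly.
\emph{Complex analytic and differential geometry}.
Online book, Institut Fourier, Grenoble, 2012.

\bibitem[FO14]{FilevOConnor}
V.~G. Filev and D.~O'Connor.
On the phase structure of commuting matrix models.
arXiv:1402.2476, 2014.

\bibitem[Ful98]{Fulton}
W.~Fulton.
\emph{Intersection theory}.
Springer, Berlin, second edition, 1998.

\bibitem[Ger61]{Gerstenhaber}
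M.~Gerstenhaber.
On dominance and varieties of commuting matrices.
\emph{Ann. of Math.}, 73:324--348, 1961.

\bibitem[Gin65]{Ginibre}
J.~Ginibre.
Statistical ensembles of complex, quaternion, and real matrices.
\emph{J. Math. Phys.}, 6:440--449, 1965.

\bibitem[Gur92]{Guralnick}
R.~M. Guralnick.
A note on commuting pairs of matrices.
\emph{Linear and Multilinear Algebra}, 31:71--75, 1992.

\bibitem[HKLR87]{HKLR}
N.~J. Hitchin, A.~Karlhede, U.~Lindstr\"om, and M.~Ro\v{c}ek.
Hyperk\"ahler metrics and supersymmetry.
\emph{Comm. Math. Phys.}, 108:535--589, 1987.

\bibitem[Hui90]{Huisken}
G.~Huisken.
Asymptotic behavior for singularities of the mean curvature flow.
\emph{J. Differential Geom.}, 31:285--299, 1990.

\bibitem[Iar72]{Iarrobino}
A.~Iarrobino.
Reducibility of the families of $0$-dimensional schemes on a variety.
\emph{Invent. Math.}, 15:72--77, 1972.

\bibitem[J\v{S}21]{JelisiejewSivic}
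J.~Jelisiejew and K.~\v{S}ivic.
Components and singularities of Quot schemes and varieties of commuting
matrices.
arXiv:2106.13137, 2021.

\bibitem[Kla17]{Klartag}
B.~Klartag.
Eldan's stochastic localization and tubular neighborhoods of complex-analytic
sets.
arXiv:1702.02315, 2017.

\bibitem[McC23]{McCarthy}
J.~E. McCarthy.
Random commuting matrices.
arXiv:2305.20029, 2023.

\bibitem[MT55]{MotzkinTaussky}
T.~S. Motzkin and O.~Taussky.
Pairs of matrices with property L. II.
\emph{Trans. Amer. Math. Soc.}, 80:387--401, 1955.

\bibitem[MW74]{MarsdenWeinstein}
J.~Marsden and A.~Weinstein.
Reduction of symplectic manifolds with symmetry.
\emph{Rep. Math. Phys.}, 5:121--130, 1974.

\bibitem[Sib96]{Sibilev}
R.~V. Sibilev.
A uniqueness theorem for Wolff--Denjoy series.
\emph{St. Petersburg Math. J.}, 7(1):145--168, 1996.

\end{thebibliography}

\end{document}
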